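# A short proof of the Meda–Pinamonti linear stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Meda and Pinamonti on the decay of spatially compact perturbations in a scalar model of semiclassical gravity. One division reduces the nonlocal equation to at most two Klein–Gordon equations. The proof needs no retarded fundamental solution of the nonlocal equation, no residue or branch-cut integrals, and no regularised oscillatory integrals. For negative zeros of the symbol, the decay we obtain is uniform in space. We also show that the original statement fails on an explicit set of parameters of codimension two, and we prove it for all other parameters.

## 1. The theorem

### The equation

Let $m,\lambda,\hbar>0$, and put
$$D=-\square=\partial_t^2-\Delta,\qquad b=4m^2,\qquad \kappa=\frac{\lambda\hbar}{16\pi^2}.$$
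Fix $a>-b$ and real polynomials $L(z)=\lambda_1+\lambda_2z\not\equiv0$ and $G(z)=g_1+g_2z$ with
$$\delta:=g_2\lambda_1-\lambda_2g_1\ge0 .$$
The linearised semiclassical equation of [MP] on $\mathbb R^{1+3}$ is
$$L(D)K\psi+G(D)\psi=0. \tag{1}$$
Here $K\psi=\langle\phi^2\rangle_0^{(\mathrm{lin})}$ is the convolution of $\psi$ with
$$k=\kappa\,(D-a)\int_b^\infty\sqrt{1-b/\mu}\;E_\mu\,\frac{d\mu}{\mu+a},$$
where $E_\mu$ is the retarded fundamental solution of $D+\mu$.

The spatial Fourier transform of $E_\mu$ is bounded by $\mu^{-1/2}$, so $k$ is a tempered distribution supported in the forward light cone. For $\operatorname{Re}\zeta>0$, pairing $E_\mu$ with $e^{-\zeta t-ip\cdot x}$ gives $1/(\mu+z)$, where $z=\zeta^2+|p|^2$. Thus $K$ has symbol
$$F(z)=\kappa\int_b^\infty\sqrt{1-b/\mu}\,\Big(\frac1{\mu+a}-\frac1{\mu+z}\Big)d\mu,\qquad z\in\Omega:=\mathbb C\setminus(-\infty,-b], \tag{2}$$
and (1) has symbol $Q=LF+G$. This is $-S$ in the notation of [MP].

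Let $Z\subset\mathbb C$ be the zero set of $Q$. On the cut we use the boundary values $Q(s\pm i0)$, which are complex conjugates.

### Solutions

As in [MP], $K$ is defined by the $i\varepsilon$ prescription:
$$K\psi=\lim_{\varepsilon\downarrow0}K_\varepsilon\psi,\qquad K_\varepsilon\psi=(e^{-\varepsilon t}k)*\psi .$$
The operator $K_\varepsilon$ multiplies $e^{i(\tau t+p\cdot x)}$ by $F((\varepsilon+i\tau)^2+|p|^2)$. Its kernel is retarded and rapidly decreasing. It therefore acts on every $\psi$ that is *tempered in the past*, meaning equal to a tempered distribution on each half-space $t<T$.

A function is *spatially compact* if its support meets every slab $|t|\le T$ in a compact set. A *solution* is a smooth, spatially compact $\psi$, tempered in the past, for which the limit $K\psi$ exists in $\mathcal D'$ and (1) holds. It is a *tempered solution* if $\psi\in\mathcal S'$ and the limit exists in $\mathcal S'$. Both classes are linear spaces, stable under differentiation.

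The proof in [MP] starts by taking the space-time Fourier transform of (1), which presupposes a tempered solution. We allow arbitrary growth in the future. Some condition in the past is needed for the retarded integral to exist.

### Statement

Call the parameters *exceptional* if
$$Q(z)=\lambda_2(z-s_0)\big(F(z)-F(s_0)\big)\quad\text{for some }s_0>-b. \tag{E}$$
This means that $\lambda_2\neq0$, $s_0=-\lambda_1/\lambda_2$ and $G=-F(s_0)L$. It never happens when $\delta>0$. A tilde denotes the spatial Fourier transform.

**Theorem.** *The set $Z$ has $d\le2$ elements. Each lies in $[-b,\infty)$ or is the root of $L$. Suppose the parameters are not exceptional, and put $P(z)=\prod_{s\in Z}(z-s)$.*

**(i)** *Every solution satisfies $P(D)\psi=0$. Hence $\psi=0$ if $Z=\emptyset$, and otherwise, for $|p|^2\notin Z$,*
$$\tilde\psi(t,p)=\sum_{s\in Z}\Big(C^s_+(p)\,e^{it\sqrt{|p|^2-s}}+C^s_-(p)\,e^{-it\sqrt{|p|^2-s}}\Big). \tag{3}$$

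**(ii)** *If $Z\subset(-\infty,0]$, then for any $\varphi^0,\dots,\varphi^{2d-1}\in C_c^\infty(\mathbb R^3)$ there is exactly one solution with $\partial_t^j\psi(0,\cdot)=\varphi^j$ for $0\le j<2d$.*

**(iii)** *If $Z\subset(-\infty,0]$, every solution is $O(|t|^{-3/2})$ as $|t|\to\infty$, locally uniformly in $x$. If also $0\notin Z$, the bound is uniform in $x\in\mathbb R^3$.*

This is the main theorem of [MP], Theorem 3.7, with the following differences.

- The hypotheses $a<0$ and $G\not\equiv0$ are dropped. The hypotheses $m,\lambda>0$ are those of [MP, Propositions 3.1 and 3.4], on which that theorem rests.
- The threshold $-b$ may be a zero.
- The decay in [MP] is at fixed $x$.
- The range $0\le j\le2d$ printed in [MP] is a misprint. Their proof also uses $2d$ data.
- The original statement does not exclude (E). Section 6 shows that under (E) it is false if $s_0\le0$ and true if $s_0>0$. So we prove it for every choice of parameters for which it holds.

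### Previous work and what is new

The only earlier proof I know is that of [MP]. It verifies a closed form for $F$ by contour integration and counts the zeros by separate concavity and monotonicity arguments. It then passes to (3) by a brief formal argument, which follows a pole-and-cut decomposition of the retarded fundamental solution. Finally it inverts Vandermonde matrices and obtains decay from a regularised oscillatory integral.

The later paper [GMMPS] concerns past-compact solutions with sources. The sourced problem, also treated in [MP, Theorem 3.5], is a separate question that is neither used nor treated here. The general principle that each zero of a nonlocal symbol contributes two initial data is discussed in [BK].

What is new is the shorter route in Sections 2–4. One identity locates and counts the zeros and shows that they are simple. One division then gives the differential equation $P(D)\psi=0$, after which only the Klein–Gordon equation remains. These sections prove the theorem for tempered solutions. Sections 5 and 6 add the extension to arbitrary future growth and the analysis of (E).

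The tools are classical. Excluding non-real zeros by the sign of an imaginary part is taken from [MP]. The splitting into Klein–Gordon fields goes back to [PU]. Lemma 4 is the standard Klein–Gordon estimate, proved here by the squaring trick of [SS, Chapter 8, §2]. Besides basic distribution theory, we quote only two facts: the Klein–Gordon Cauchy problem is uniquely solvable with unit propagation speed, and the wave equation in $\mathbb R^{1+3}$ obeys the strong Huygens principle.

## 2. The symbol

Write $z=b\sinh^2\theta$. The strip $|\operatorname{Im}\theta|<\pi/2$ is mapped onto $\Omega$. For $\theta>0$, the substitution $\mu=b/(1-v^2)$ gives
$$\int_b^\infty\sqrt{1-b/\mu}\,\Big(\frac1\mu-\frac1{\mu+z}\Big)d\mu=\int_0^1\frac{2v^2\,dv}{\coth^2\theta-v^2}=2\theta\coth\theta-2 .$$
So $F=2\kappa\,\theta\coth\theta$ plus a real constant. The function $\theta\coth\theta$ is holomorphic for $|\operatorname{Im}\theta|<\pi$, and $dz/d\theta=b\sinh2\theta$. We read off three facts.

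- **(F1)** $F$ continues analytically across $(-\infty,-b)$ from either side, with non-real boundary values. Indeed, there $\theta=r\pm i\pi/2$ with $r>0$, and $\operatorname{Im}F=\pm\pi\kappa\tanh r$.
- **(F2)** Near $-b$, $F$ is a convergent power series in $\sqrt{z+b}$, with linear coefficient $\gamma=\pi\kappa/\sqrt b\ne0$. Indeed, $\sqrt{z+b}=\sqrt b\cosh\theta$ is a local coordinate at $\theta=i\pi/2$.
- **(F3)** As $z\to\infty$, $F(z)=\kappa\log|z|+O(1)$, and $F',F'',\dots$ stay bounded.

In particular, on $\Omega$,
$$|F(z)|\le C(1+|z|),\qquad |F'(z)|\le C\big(1+|z+b|^{-1/2}\big). \tag{4}$$

**Lemma 1.** *$Q$ has at most two zeros. Each lies in $[-b,\infty)$ or is the root of $L$. Unless (E) holds, every zero other than $-b$ is simple.*

*Proof.* Let $h=Q/L=F+G/L$. By (2),
$$\frac{h(z)-h(w)}{z-w}=\kappa\int_b^\infty\frac{\sqrt{1-b/\mu}}{(\mu+z)(\mu+w)}\,d\mu+\frac{\delta}{L(z)L(w)} .$$
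The right side is positive when $w=\bar z$. Hence $h$ has no non-real zeros, and $h'>0$ on $(-b,\infty)$ away from its pole, if it has one. By (F1), $h$ has no zeros on $(-\infty,-b)$.

If $\delta>0$, then $L$ and $G$ have no common root, so $Q$ and $h$ have the same zeros. Removing the pole from $[-b,\infty)$ leaves at most two intervals, each containing at most one zero.

If $\delta=0$, then $G/L$ is constant, so $h$ has no pole and at most one zero. The only other possible zero of $Q=Lh$ is the root of $L$. The two coincide in $(-b,\infty)$ exactly when (E) holds. ∎

## 3. Reduction to a differential equation

Until Section 6 the parameters are not exceptional. Put $W=D+b$.

**Lemma 2.** *For every solution $\psi$ there is an $N$ with $W^NP(D)\psi=0$.*

*Proof for tempered solutions.* Let $z=|p|^2-\tau^2$, and let $H$ be the hyperboloid $z=-b$. Off $H$, the multipliers $F((\varepsilon+i\tau)^2+|p|^2)$ converge locally in $C^\infty$, by (F1). So the Fourier transform of (1) reads $Q\hat\psi=0$ off $H$, with the boundary value on the cut selected by the sign of $\tau$.

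By Lemma 1, $P/Q$ is smooth off $H$. Multiplying by it shows that $P(z)\hat\psi$ is supported in $H$. This distribution is tempered, so it has some finite order $n$. It is therefore annihilated by any smooth function whose derivatives of order at most $n$ vanish on its support [H, Theorem 2.3.3]. Take $(z+b)^{n+1}$. ∎

This is the only step that uses temperedness in the future. Section 5 proves Lemma 2 without it. The next lemma removes the factor $W^N$.

**Lemma 3.** *Let $\chi\neq0$ be smooth and spatially compact.*

*(a) If $D\chi=s\chi$ with $s\le0$, then $\chi$ is a solution if and only if $s\in Z$.*

*(b) If $\chi$ is a solution and $W^2\chi=0$, then $W\chi=0$.*

*Proof.* Take $s=-b$ in case (b), and put $\omega=\sqrt{|p|^2-s}$. Solving the ordinary differential equation in $t$ gives
$$\tilde\chi=\sum_\pm(\alpha_\pm+t\beta_\pm)\,e^{\pm i\omega t},$$
where $\alpha_\pm(p)$ and $\beta_\pm(p)$ are integrable against every polynomial. Put $z_\pm=s+\varepsilon^2\pm2i\varepsilon\omega$. The action of $K_\varepsilon$ on plane waves, together with its derivative in $\tau$, gives
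$$\widetilde{K_\varepsilon\chi}=\sum_\pm\Big[F(z_\pm)(\alpha_\pm+t\beta_\pm)+2(\varepsilon\pm i\omega)F'(z_\pm)\,\beta_\pm\Big]e^{\pm i\omega t}. \tag{5}$$
By (4) and dominated convergence, the two limits below pass through the inverse Fourier integral, locally uniformly in $t$.

(a) Here $\beta_\pm=0$, so $K\chi$ exists. The left side of (1) has transform $\sum_\pm Q(s\pm i0)\,\alpha_\pm e^{\pm i\omega t}$. This vanishes if and only if $s\in Z$.

(b) By (F2) and (5),
$$\sqrt\varepsilon\;\widetilde{K_\varepsilon\chi}\ \longrightarrow\ \frac\gamma2\sum_\pm\sqrt{\pm2i\omega}\;\beta_\pm e^{\pm i\omega t}.$$
Since $K_\varepsilon\chi$ converges, this limit is zero. Hence $\beta_\pm=0$, that is, $W\chi=0$. ∎

**Proof that $P(D)\psi=0$.** Suppose not. By Lemma 2, the sequence $W^jP(D)\psi$, $j\ge0$, has a last nonzero term $\chi$. It is a solution with $W\chi=0$, so $-b\in Z$ by Lemma 3(a). Then $W$ is a factor of $P(D)$, so $\chi=W\chi_1$ for a solution $\chi_1$. Since $W^2\chi_1=0$, Lemma 3(b) gives $\chi=0$, a contradiction. ∎

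## 4. Cauchy problem and decay

**Proof of (i) and (ii).** The equation $P(D)\psi=0$ gives a splitting into smooth, spatially compact pieces:
$$\psi=\sum_{s\in Z}\psi_s,\qquad D\psi_s=s\psi_s .$$
This is trivial for $d\le1$. For $Z=\{s_1,s_2\}$, take
$$\psi_{s_1}=\frac{(D-s_2)\psi}{s_1-s_2},\qquad \psi_{s_2}=\psi-\psi_{s_1}.$$
The spatial Fourier transform now gives (3).

If $Z\subset(-\infty,0]$, then conversely every such sum is a solution, by Lemma 3(a). For $d\le1$ this proves (ii). For $d=2$ and $j=0,1$,
$$\partial_t^j\psi_{s_1}(0)=\frac{\varphi^{j+2}-(\Delta+s_2)\varphi^j}{s_1-s_2},\qquad \partial_t^j\psi_{s_2}(0)=\varphi^j-\partial_t^j\psi_{s_1}(0).$$
These relations define a bijection of $C_c^\infty(\mathbb R^3)^4$, since they can be solved first for $\varphi^j$ and then for $\varphi^{j+2}$. So (ii) is the Cauchy problem for two Klein–Gordon equations. ∎

**Lemma 4.** *Let $M>0$, $\omega(p)=\sqrt{|p|^2+M^2}$ and $c\in\mathcal S(\mathbb R^3)$. Then $u(t,x)=\int e^{i(t\omega(p)+x\cdot p)}c(p)\,dp$ satisfies $\sup_x|u(t,x)|\le C|t|^{-3/2}$.*

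*Proof.* Write $|u|^2$ as a double integral over the points $p+q$ and $p$:
$$|u|^2=\int e^{ix\cdot q}J(q)\,dq,\qquad J(q)=\int e^{it|q|\Phi(p)}\,c(p+q)\,\overline{c(p)}\,dp .$$
Here, with $\nu=q/|q|$,
$$\Phi(p)=\frac{\omega(p+q)-\omega(p)}{|q|}=\int_0^1(\partial_\nu\omega)(p+rq)\,dr .$$
All derivatives of $\Phi$ are bounded, uniformly in $q$. Since $\partial_\nu^2\omega\ge M^2/\omega^3$, we also have $\partial_\nu\Phi\ge M^2(M+|p|+|q|)^{-3}$.

Integrate by parts four times in the direction $\nu$. This gains $(|t||q|)^{-4}$ and loses a fixed power of $1+|p|+|q|$. The loss is harmless, because $c(p+q)\overline{c(p)}$ is a Schwartz function of $(p,q)$. Together with the trivial bound $|J|\le C$, this gives
$$|u|^2\le C\int_{\mathbb R^3}(1+|t||q|)^{-4}\,dq=C'|t|^{-3}.\qquad∎$$

**Proof of (iii).** If $s<0$, then $\psi_s$ is a sum of two integrals of the kind in Lemma 4, with $M^2=-s$ and times $\pm t$. Their amplitudes are constant multiples of the Schwartz functions $\tilde\psi_s(0)\pm\partial_t\tilde\psi_s(0)/(i\omega)$.

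If $s=0$, the strong Huygens principle gives $\psi_s=0$ for $|t|>|x|+R$, where the data are supported in $|x|\le R$. ∎

This proves the theorem for tempered solutions.

## 5. Arbitrary growth in the future

To rule out runaway solutions without assuming them away, we carry out the division of Lemma 2 with retarded kernels.

*Proof of Lemma 2 in general.* Write $X=(t,x)$. Let $\eta\in C_c^\infty(\mathbb R^4)$ be supported in $t\ge0$. Then $u=\eta*\psi$ is a solution, and $K_\varepsilon u\to Ku$ locally in $C^\infty$. Also $|u(X)|\le C_T(1+|X|)^\ell$ for $t\le T$, where the integer $\ell$ does not depend on $\eta$ or $T$.

Put $n=\ell+5$ and
$$r_1=(z+b)^NQ,\qquad r_2=(z+b)^NP/Q .$$
For large $N$, the derivatives of $r_1$ and $r_2$ of order at most $n$ are polynomially bounded on $\Omega$. There are three regions to check.

- Near $-b$, both $Q$ and $P/Q$ are meromorphic in $\sqrt{z+b}$, by (F2).
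- At every other finite point, including both sides of the cut, they are analytic, by (F1) and Lemma 1.
- At infinity, (F3) shows that the derivatives of $Q$ are polynomially bounded and that $|Q|\to\infty$.

Let $\hat\eta(\zeta,p)=\int e^{-\zeta t-ip\cdot x}\eta\,dX$. It decreases rapidly, with all derivatives, on $\operatorname{Re}\zeta\ge0$. Define
$$A_j(X)=(2\pi)^{-4}\int e^{\zeta t+ip\cdot x}\,r_j(\zeta^2+|p|^2)\,\hat\eta(\zeta,p)\,d\tau\,dp,\qquad \zeta=\varepsilon+i\tau .$$
By Cauchy's theorem, $A_j$ does not depend on $\varepsilon>0$. Integrating by parts up to $n$ times gives $|A_j(X)|\le Ce^{\varepsilon t}(1+|X|)^{-n}$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to\infty$ and $\varepsilon\to0$ in turn, we obtain
$$A_j=0\ \text{ for }t<0,\qquad |A_j(X)|\le C(1+|X|)^{-\ell-5}. \tag{6}$$

Put $D_\varepsilon=(\partial_t+\varepsilon)^2-\Delta$. Then
$$(e^{-\varepsilon t}A_1)*u=(e^{-\varepsilon t}\eta)*(D_\varepsilon+b)^N\big[L(D_\varepsilon)K_\varepsilon u+G(D_\varepsilon)u\big],$$
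because the two sides apply retarded operators with the same Fourier multiplier to $u$. As $\varepsilon\to0$, the right side tends to $0$ by (1). The left side tends to $A_1*u$ by (6) and dominated convergence. So $A_1*u=0$.

The bounds (6) also justify Fubini's theorem. Since $r_1r_2=(z+b)^{2N}P$, we get
$$0=A_2*(A_1*u)=(A_2*A_1)*u=\eta*\eta*\eta*W^{2N}P(D)\psi .$$
Let $\eta$ tend to the Dirac mass. ∎

The theorem is now proved for all solutions.

## 6. The exceptional parameters

Assume (E). Then $Z=\{s_0\}$, and $s_0$ is a double zero. The hypotheses of [MP, Theorem 3.7] permit this whenever $-b<a<0$ and $s_0\ne a$.

### If $s_0\le0$, the original statement is false

Let $D\chi=s_0\chi$ with Cauchy data $(0,\varphi)$, where $\varphi\in C_c^\infty(\mathbb R^3)$ and $\int\varphi\ne0$. With $\omega=\sqrt{|p|^2-s_0}$, put
$$\psi=\chi-t\,\partial_t\chi,\qquad\text{so that}\qquad \tilde\psi=\Big(\frac{\sin\omega t}{\omega}-t\cos\omega t\Big)\tilde\varphi .$$
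Then $(D-s_0)^2\psi=0$. By (4) and (5),
$$K\psi=F(s_0)\psi+F'(s_0)(D-s_0)\psi .$$
Under (E), equation (1) reads $(D-s_0)\big(K\psi-F(s_0)\psi\big)=0$. So $\psi$ is a solution.

This solution is not of the form (3). It is nonzero, although $\psi$, $\partial_t\psi$ and $\partial_t^2\psi$ all vanish at $t=0$.

If $s_0<0$, the decay rate fails as well. Put $M=\sqrt{-s_0}$. In polar coordinates,
$$\partial_t\chi(t,0)=\int_0^\infty\rho(\omega)\cos\omega t\,d\omega,$$
where $\rho=0$ below $M$ and $\rho(\omega)\sim c\sqrt{\omega-M}$ as $\omega\downarrow M$, with $c\ne0$. Suppose that $\psi(t,0)=O(|t|^{-3/2})$. By Lemma 4, the function $t\,\partial_t\chi(t,0)=\chi(t,0)-\psi(t,0)$ is then integrable. Fourier inversion makes $\rho$ continuously differentiable, which it is not at $M$.

### If $s_0>0$, the original statement is true

In this case it asserts only (3), and we show that every solution vanishes. Sections 3 and 5 apply unchanged with $P=(z-s_0)^2$ and give $(D-s_0)^2\psi=0$. So it suffices to show that a solution $\chi$ with $D\chi=s_0\chi$ is zero, and to apply this first to $(D-s_0)\psi$ and then to $\psi$.

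After mollifying, $\chi$ is polynomially bounded for $t\le0$ and supported in a set $|x|\le R+|t|$. Hence each $\tilde\chi(\cdot,p)$ is polynomially bounded in the past. For $|p|^2<s_0$ this forces
$$\partial_t\tilde\chi(0,p)=\sqrt{s_0-|p|^2}\;\tilde\chi(0,p).$$
On each line $p=r\nu$ with $|\nu|=1$, both transforms extend to entire functions of $r$. But $\sqrt{s_0-r^2}$ has no meromorphic extension to $\mathbb C$. So both transforms vanish, and $\chi=0$. ∎
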